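\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{mainthm}{Main Theorem}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ord}{\operatorname{ord}}
\title{Finiteness of summation and transformation formulas for $q$-hypergeometric equations}
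\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\renewcommand{\labelenumi}{\rm (\arabic{enumi})}

\begin{abstract}
A basic hypergeometric series satisfies a $q$-difference equation along each monomial curve in its parameter space. Summation and transformation formulas occur where the Galois group of this equation drops. For any rational $q$-difference system in several variables, we prove that finitely many families account for all drops of the semisimple part of the Galois group. We also prove that only finitely many changes of base can relate two given systems. This applies in particular to ${}_2\varphi_1$ and ${}_8W_7$.

Key words: $q$-hypergeometric equation, contiguous relation, difference Galois group, Bertini theorem, zero estimate.

2020 Mathematics Subject Classification Numbers: 33D15, 39A13, 12H10.
\end{abstract}

\section{Introduction}\label{secintro}

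The Gauss hypergeometric function $F(a,b;c;x)$ satisfies two kinds of special identities. The first are evaluations in closed form. Ebisu \cite{Eb} obtained many of them from the contiguous relation
\begin{align}
F(a+k,b+l;c+m;x)=R_1F(a+1,b+1;c+1;x)+R_0F(a,b;c;x),
\end{align}
by searching for lines of direction $(k,l,m)$ on which it has only two terms. The possible lines are studied in \cite{BF,Iw,IK}. The second are algebraic transformations. Apart from degenerate and dihedral cases, those with a free parameter form Goursat's finite list (see \cite{Vi}).

Both kinds have $q$-analogs, and there are many of them \cite{GR}. Yamaguchi \cite{Ya} applied Ebisu's method to Heine's series ${}_2\varphi_1$. Rahman and Verma \cite{RV} gave $q$-analogs of the quadratic transformations, which involve the very-well-poised series ${}_8W_7$. Koornwinder \cite[\S1.9]{Ko} remarked that these lacked a foundation in the theory of $q$-difference equations.

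Fujii and Nobukawa \cite{FN} solved by ${}_8W_7$ the variant of the $q$-hypergeometric equation of degree three \cite{HMST}, which is a $q$-analog of the Riemann-Papperitz equation. They wrote it as $\mathcal{E}_3f=0$, where
\begin{align}
\mathcal{E}_{3}=[&x^{3}(B-AT_{x})(B-AqT_{x})-x^{2}(e_{1}(a)-qe_{1}(b)T_{x})(B-AT_{x})\notag\\
&+x(e_{2}(a)-qe_{2}(b)T_{x})(1-T_{x})-e_{3}(a)B^{-1}(1-q^{-1}T_{x})(1-T_{x})]T_{x}^{-1},
\end{align}
$T_xf(x)=f(qx)$, $a_1a_2a_3A=q^2b_1b_2b_3B$, and the $e_i$ are elementary symmetric polynomials. They observed that it is a contiguous relation of ${}_8W_7$ for particular shifts of the six parameters. Special parameters produce identities. For example, take $a_j=a\varepsilon^j$ and $b_j=b\varepsilon^j$ with $\varepsilon=e^{2\pi i/3}$. The middle terms vanish, and $\mathcal{E}_3f=0$ is solved by
\begin{align}\label{cubic}
{}_2\varphi_1\left(\begin{array}{c}A/B,\ qA/B\\ q^2\end{array};q^3,\ (qBx/a)^3\right).
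\end{align}
This is a cubic transformation between the equations of ${}_8W_7$ and ${}_2\varphi_1$.

The same question can be asked for any shift. The contiguous relations of a $q$-hypergeometric series with $n$ parameters form a system
\begin{align}\label{system}
y(q^mt)=A_m(t)y(t)\qquad(m\in\Z^n,\ t\in T=(\C^*)^n)
\end{align}
with rational coefficients. Each monomial curve $\gamma(x)=ax^v=(a_1x^{v_1},\ldots,a_nx^{v_n})$ gives the equation $y(qx)=A_v(\gamma(x))y(x)$. A summation formula along $\gamma$ makes this equation reducible, and a transformation formula relates two such equations. There are infinitely many directions $v$ and infinitely many bases $q^k$, and the degree of $A_v(\gamma(x))$ is unbounded. So it is not clear that the search for new formulas ever ends.

We prove that it ends, for every system (\ref{system}). Let $G_X$ be the Galois group of the restriction to a translated subtorus (a \emph{coset}) $X$. Let $G_X^{\ad}$ be the largest adjoint semisimple quotient of its identity component $G_X^\circ$. We consider \emph{admissible} cosets, those which avoid being contained in any $q$-translate of the singular locus. We call $v\in\Z^n$ \emph{$R$-generic} if $\langle u,v\rangle\ne0$ for all $u\in\Z^n$ with $0<|u|\le R$.

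\begin{mainthm}[Theorem \ref{thmbertini}]
For each system (\ref{system}) there is $R$ such that $G_\gamma^\circ$ maps onto $G_T^{\ad}$ for every curve $\gamma(x)=ax^v$ with $v$ $R$-generic and $a$ arbitrary. If $G_T$ is itself connected, semisimple and adjoint, then $R$ depends only on $n$, the rank and the degree of the system.
\end{mainthm}

A coset $X\subset Y$ is \emph{regular in $Y$} if $G_X^\circ$ has the same image in $G_Y^{\ad}$ as for a very general parallel coset in $Y$. This image is always a product of simple factors of $G_Y^{\ad}$.

\begin{mainthm}[Theorem \ref{thmfinite}]
For each system (\ref{system}) there is a finite set $\cY$ of cosets with the following property. Every admissible coset has a translate by $q^{\Z^n}$ which is contained in, and regular in, a member of $\cY$.
\end{mainthm}

\begin{mainthm}[Theorem \ref{thmbase}]
For two systems over $\overline{\Q}(q)$ there is $B$ with the following property. Give them transcendental, multiplicatively dependent bases $p$ and $p'$. If their Galois groups share a simple factor along some pair of admissible monomial curves, then $p^\alpha=p'^\beta$ with $0<|\alpha|,|\beta|\le B$.
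\end{mainthm}

For ${}_2\varphi_1$ and ${}_8W_7$, it follows that the summation formulas lie in finitely many families. So do the transformation formulas, over all bases together (Corollaries \ref{corsum} and \ref{cortrans}). These are statements about the equations, as Goursat's theorem is. We prove that the lists are finite, but we do not compute them.

The model for the first theorem is the toric Bertini theorem of Fuchs, Mantova and Zannier \cite[Theorem 1.5]{FMZ}, which concerns finite covers of a torus. We borrow from their work the idea of separating exponents of different sizes. The specialization of difference Galois groups in a fixed direction is studied by Feng \cite{Fe}, and fans for $q$-difference systems in several variables appear in Sabbah \cite{Sa}. Our proof uses the classical auxiliary function method of transcendence theory, together with theorems of Philippon \cite{Ph} and Laurent \cite{La}. We know of no earlier result for general systems that is uniform in the direction.

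This paper is arranged as follows. Section \ref{secgal} collects facts on Galois groups, and section \ref{seclocal} gives formal solutions on a cone. The three main theorems are proved in sections \ref{secbertini}, \ref{secfinite} and \ref{secbase}. Section \ref{secapp} applies them to hypergeometric series, and section \ref{secsum} lists the remaining problems.

\section{Galois groups of $q$-difference systems}\label{secgal}
In this section we fix the terminology and describe the Galois group of a coset in general position. The base $q\in\C^*$ is not a root of unity, and $|\cdot|$ is the maximum norm. For a subtorus $H\subset T$, let $\Lambda_H\subset\Z^n$ be its lattice of cocharacters. We call $H$ the \emph{direction} of the coset $aH$. \emph{Very general} means outside countably many proper closed subsets.

\subsection{Systems and their restrictions}
\begin{defn}
A \emph{system} $M$ of rank $r$ is a family $A_m\in GL_r(\C(T))$, $m\in\Z^n$, with $A_{m+m'}(t)=A_{m'}(q^mt)A_m(t)$. It has \emph{degree at most $\delta$} if there is a polynomial $\Delta\neq0$ such that $\Delta$ and the entries of all $\Delta A_{e_i}^{\pm1}$ are polynomials of degree at most $\delta$. A point $a$ is \emph{admissible} if $\Delta(q^ma)\ne0$ for all $m$. A coset is admissible if it contains an admissible point.
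\end{defn}

Let $\cA$ be the ring obtained from $\C[t^{\pm1}]$ by inverting all $\Delta(q^mt)$. Orbits of $q^{\Z^n}$ are Zariski dense, so $\cA$ has no nontrivial invariant ideal. Hence finitely generated $\cA$-modules with a semilinear action of $\Z^n$ are projective. The subquotients of the tensor constructions of $M$ form a Tannakian category $\langle M\rangle$. The fibre at an admissible point $a$ is a fibre functor, and its group is the Galois group $G=G_T\subset GL_r(\C)$. We use the following standard facts (see \cite{An}, and \cite{PS} for $n=1$).

\begin{itemize}
\item[(G1)] The subsystems of $W\in\langle M\rangle$ correspond to the $G$-stable subspaces of $W_a$. The Zariski closure of $\{(q^ma,A_m(a))\}$ in $T\times GL_r$ is the Picard-Vessiot torsor. In particular it is stable under right multiplication by $G$.
\item[(G2)] An admissible coset $X=aH$ carries the system $M_X=(A_m|_X)_{m\in\Lambda_H}$, with group $G_X$. If $X\subset Y$, then $G_X\subset G_Y$. Translation by $q^m$ gives an isomorphic system. The same holds for parametrized curves $\gamma(x)=ax^v$.
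\item[(G3)] Each of the following replaces $G$ by a subgroup of finite index: pulling back by a surjective morphism of cosets; replacing $q$ by a power; replacing $A_m(t)$ by $A_m(t^N)$ and $q$ by $q^{1/N}$. For suitable $N$, the pull-back by $t\mapsto t^N$ with base $q^N$ has group $G^\circ$.
\end{itemize}
For the last assertion, note that the quotient of the torsor by $G^\circ$ is a finite cover of $T$. Its branch divisor is stable under a subgroup of finite index in $\Z^n$, so it is empty. The cover is therefore dominated by $t\mapsto t^N$, and the lifted shifts agree with the standard ones after taking a power.

\begin{rem}\label{rembasis}
An object of $\langle M\rangle$ need not be free over $\cA$. However, very general $\C$-linear combinations of a fixed set of generators form a basis along the orbit of any given admissible point. In these bases it is a system of bounded degree. We therefore treat such objects as systems.
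\end{rem}

\subsection{Cosets in general position}
We call a group \emph{adjoint} if it is a product, possibly empty, of connected simple groups with trivial centre. Its closed normal subgroups are the subproducts.

\begin{lemm}\label{lemgeneric}
Suppose that $G$ is adjoint. Each subtorus $H$ determines a normal subgroup $G^H\subset G$ with the following properties.
\begin{enumerate}
\item $G_X\subset G^H$ for every admissible coset $X$ of $H$, with equality for very general $X$.
\item Each representation of $G/G^H$ is a system pulled back from $T/H$, in a basis which is a basis at any two given admissible points. If an admissible coset $X$ maps onto $T/H$, then $G_X$ maps onto $G/G^H$.
\item For each simple factor $F$ there is a subtorus $K_F\ne T$ such that $F\subset G^H$ if and only if $H\not\subset K_F$.
\end{enumerate}
\end{lemm}
\begin{proof}
For $W\in\langle M\rangle$, let $W^H$ be the span of the $\Lambda_H$-invariant rational sections. It is a subsystem because the shifts commute. The $\Lambda_H$-socle of $W$ is a subsystem for the same reason. Since $W$ is semisimple, it is semisimple for $\Lambda_H$.

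Invariants and semisimplicity are compatible with extension of the constants. Thus for very general $X$ the group $G_X$ is reductive, and its fixed vectors form the $G$-stable subspaces $W^H_a$. A reductive subgroup is determined by its fixed vectors. So $G_X$ is a normal subgroup $G^H$, independent of $X$.

The polar divisor on $\operatorname{Spec}\cA$ of an invariant section is stable under $H$, so a function on $T/H$ clears it. Hence the regular invariant sections generate a submodule of full rank in $W^H$. By projectivity of the quotient, they generate $W^H$. This gives the inclusion in (1) and the basis in (2). The surjectivity in (2) follows from (G3), since $G/G^H$ is connected.

A faithful representation of $G/G^HG^{H'}$ comes from $T/H$. On a very general coset of the image of $H'$ its group is finite and normal, hence trivial. Thus $G^{HH'}=G^HG^{H'}$. For (3), let $K_F$ be generated by all $H$ with $F\not\subset G^H$.
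\end{proof}

For an arbitrary system and an admissible coset $Y$, pass to the cover in (G3). The adjoint representation of $G_Y^{\ad}$ is then a system $M_Y^{\ad}$ with group $G_Y^{\ad}$, and Lemma \ref{lemgeneric} applies to it.

\begin{defn}
An admissible coset $X\subset Y$ of direction $H$ is \emph{regular in $Y$} if $G_X^\circ$ maps onto $(G_Y^{\ad})^H$.
\end{defn}

\begin{lemm}\label{lemline}
There is a tensor construction $W$ of $\C^r$, depending only on $r$, with the following property. Let $G\subset GL_r$ be adjoint, and let $J\subset G$ be a closed subgroup which does not contain a given closed normal subgroup $G_0$. Then $J$ fixes a line in $W$ which $G_0$ does not fix.
\end{lemm}
\begin{proof}
Take a simple factor $F\subset G_0$ with $F\not\subset J$, and let $\ff,\mathfrak{j}\subset\operatorname{End}\C^r$ be the Lie algebras. If $F$ does not normalize $\mathfrak{j}$, use the top exterior power of $\mathfrak{j}$.

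Otherwise $[\ff,\mathfrak{j}]\subset\ff\cap\mathfrak{j}$. This is a proper ideal of $\ff$, so it is zero, and $J$ acts on $\ff$ through a finite group. By Jordan's theorem, a subgroup of index bounded in terms of $r$ has an eigenline in $\ff$. The product of its translates is a $J$-fixed line in a bounded symmetric power of $\ff$. If the connected group $F$ fixed it, then $F$ would fix each linear factor, which is impossible.
\end{proof}

\section{Formal solutions on a cone}\label{seclocal}
In this section we decompose a system over a ring of power series. The argument follows the usual factorization by slopes in one variable. What matters here is that the cone is controlled by the rank and the degree alone.

Let $v$ be $R$-generic, with $R\ge1$. Let $S$ be the monoid generated by the $u\in\Z^n$ with $|u|\le R$ and $\langle u,v\rangle>0$. Put $\cO=\C[[S]]$ and $\cR=\cO[t^{\pm1}]$. The ring $\cO$ is a complete local Noetherian domain, with the valuation $\ord t^u=\langle u,v\rangle$. We write $\sigma_i$ for the shift $t\mapsto q^{e_i}t$.

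\begin{lemm}\label{lemlift}
Let $\cL$ be a finitely generated $\cO$-module with commuting bijections $\tau_1,\ldots,\tau_n$, where $\tau_i$ is $\sigma_i$-semilinear. Then $\cL$ is generated by a finite-dimensional $\C$-subspace stable under all $\tau_i$. In particular, a nonzero invariant ideal of $\cR$ is $\cR$.
\end{lemm}
\begin{proof}
Put $\cL_k=\{f\in\cO:\ord f\ge k\}\cL$. Then $\cL=\varprojlim\cL/\cL_k$, and these quotients are finite-dimensional. The eigencharacters of $\Z^n$ on $\cL_k/\cL_{k+1}$ have the form $\chi(m)q^{\langle u,m\rangle}$, where $\chi$ occurs in $\cL/\cL_1$ and $\langle u,v\rangle=k$. A given character therefore occurs for only finitely many $k$. So each generalized eigenspace of $\cL/\cL_1$ lifts to a finite-dimensional stable subspace of $\cL$, and Nakayama's lemma applies. The last assertion holds because the eigenvectors in $\cO$ are monomials.
\end{proof}

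The shifts act on row vectors by $(\sigma_i\omega)(t)=\omega(q^{e_i}t)A_{e_i}(t)$.

\begin{prop}\label{propformal}
There is $R_0=R_0(n,r,\delta)$ with the following property. Let $M$ have rank $r$ and degree at most $\delta$. Replace $A_m(t)$ by $A_m(t^{r!})$ and $q$ by $q^{1/r!}$. If $R=R_0$ and $v$ is $R_0$-generic, then the module $\cM=\cR^r$ of row vectors decomposes as
\begin{align}
\cM=\bigoplus_Q\cR\otimes_\C V_Q.
\end{align}
Here $Q$ runs over symmetric integer matrices with entries at most $R_0$ in absolute value, and $V_Q$ is stable under the commuting operators $\tau_i=t^{-Qe_i}\sigma_i$.
\end{prop}
\begin{proof}
Fix $i$ and put $\sigma=\sigma_i$. Before the substitution, choose a cyclic vector $\omega_0$ for $\sigma$ whose entries are polynomials in $t_i$ of degree less than $r$. It exists by interpolation at $r$ consecutive points of an orbit. We get a relation $L\omega_0=0$ with $L=\sum_{j=0}^ra_j\sigma^j$ and $a_0a_r\ne0$, where the $a_j$ are polynomials of bounded degree. For large $R_0$, each nonzero $a_j$ is a monomial $t^{u_j}$ times a unit of $\cO$. The same holds for $\Delta$ and for $\det(\omega_0,\ldots,\sigma^{r-1}\omega_0)$. So these $r$ vectors form a basis of $\cM$.

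Take an edge of the Newton polygon of the points $(j,\ord a_j)$, from $j'$ to $j''$. The vector $\mu=(u_{j'}-u_{j''})/(j''-j')$ is bounded, and it is integral after the substitution. Put $\tau=t^{-\mu}\sigma$. For large $R_0$, a monomial multiple of $L$ lies in $\cO[\tau]$. Its reduction is $\bar B(\tau)\cdot c\tau^{j'}$, with $\bar B$ monic of degree $j''-j'$ and $\bar B(0)\ne0$.

This factorization lifts to $BB'$ in $\cO[\tau]$, with $B$ monic of degree $j''-j'$ and $\deg B'\le r-\deg B$. Indeed, at each monomial $t^u$ one must write a polynomial of degree at most $r$ as $\bar B(q^{u_i}\tau)f(\tau)+g(\tau)\tau^{j'}$ with $\deg g<\deg B$. This is possible by coprimality.

Let $\cM_{i,\mu}$ be the set of $\omega$ such that the $\tau^k\omega$, $k\in\Z$, lie in a finitely generated $\cO$-module. It is an $\cR$-submodule stable under all shifts. It contains $B'\omega_0$, which is killed by $B$. The vectors $\tau^kB'\omega_0$ with $0\le k<\deg B$ are independent, so its rank is at least $j''-j'$.

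Let $0\ne\omega\in\cM_{i,\mu}$. Express $\tau^k\omega$ in a fixed basis chosen from the orbit of $\omega$, by Cramer's rule, and apply $\tau^{-k}$. This gives $\ord\omega\ge\ord\tau^k\omega-O(1)$. Hence $\ord\sigma^k\omega=k\langle\mu,v\rangle+O(1)$ for $k\in\Z$. So the sum of the $\cM_{i,\mu}$ over the edges is direct, and it has rank $r$. The quotient of $\cM$ by this sum has a nonzero invariant annihilator, so it vanishes by Lemma \ref{lemlift}.

The projectors of this decomposition commute with all shifts. Thus $\cM$ is the direct sum of the modules $\cM_Q=\bigcap_i\cM_{i,Qe_i}$. Let $\cL_0$ be the $\cO$-span of generators of $\cM_Q\ne0$. There is $u$ with $\tau_i^k\cL_0\subset t^{-u}\cL_0$ for all $i$ and $k$. The $\tau_i$ commute up to the factors $q^{Q_{ij}-Q_{ji}}$. Hence they generate from $\cL_0$ a stable module $\cL\subset t^{-nu}\cL_0$. Taking determinants on $\cL/\cL_1$ shows that $Q$ is symmetric.

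By Lemma \ref{lemlift}, $\cM_Q$ is generated by a finite-dimensional stable space $V_Q$. We multiply its generalized eigenspaces by monomials so that distinct eigencharacters are distinct modulo the characters $q^{\langle u,m\rangle}$. Then every eigenvector in $\cR\otimes V_Q$ has the form $t^u\otimes\omega$. By Lemma \ref{lemlift} again, the map $\cR\otimes V_Q\to\cM_Q$ has no kernel.
\end{proof}

\section{Curves of generic direction}\label{secbertini}
In this section we prove the first main theorem. We use the following case of Philippon's zero estimate.

\begin{lemm}[{\cite[Th\'eor\`eme 2.1]{Ph}}]\label{lemzero}
Let $\Sigma\subset(\C^*)^d$ be a finite set containing $1$. Suppose that a nonzero Laurent polynomial of degree at most $D$, where $D\ge1$, vanishes at all products of $d$ elements of $\Sigma$. Then there is a subtorus $H$ of codimension $k\ge1$ with $\#(\Sigma H/H)\cdot\deg H\le c_dD^k$. Here $c_d$ depends only on $d$.
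\end{lemm}

Consider a sequence of systems of bounded rank and degree, with curves $\gamma(x)=ax^v$. The bases may vary, and we omit the index of the sequence. Put $w=|v|$. We assume:
\begin{itemize}
\item[(a)] For each $R$, the vector $v$ is eventually $R$-generic.
\item[(b)] $v/w$ tends to a vector $v_\infty$ which lies in $\R^d\times\{0\}$ and in no smaller rational subspace.
\end{itemize}
By (a), the curves are eventually admissible. Write $v=(v^f,v^s)$ for the first $d$ (fast) and the remaining (slow) coordinates, so that $|v^s|/w\to0$. Put $T_f=(\C^*)^d\times\{1\}$, and identify $\Z^d$ with $\Lambda_{T_f}$.

\begin{prop}\label{propkey}
The following holds far enough in the sequence. Let $x_0$ be very general, and suppose that the Galois group $G_f$ of the coset $\gamma(x_0)T_f$ is connected and semisimple. Then $G_f$ fixes the fibre at $x_0$ of every rank one subsystem of $M_\gamma$.
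\end{prop}
\begin{proof}
We make the substitution of Proposition \ref{propformal}, which does not change $G_f$. Suppose that a polynomial vector $y_0(x)$ without zeros satisfies $A_v(\gamma(x))y_0(x)=\lambda(x)y_0(qx)$, and that $G_f$ moves the line of $y_0(x_0)$.

We will fix a large number $L$, then a late member of the sequence, and then let an integer $D$ tend to infinity. Constants $C,C_0,C_1$ are independent of these three choices. Constants $c$ are only independent of $D$ and of the lattice point $m$. The values of $C$ and $c$ may change from line to line.

\emph{Step 1: expansion.} For $m\in\Z^n$ put $y(m)=A_m(\gamma(x))y_0(x)\in\C(x)^r$. Then
\begin{align}\label{period}
y(m+v)(x)=\lambda(x)\,y(m)(qx).
\end{align}
Write $Q(m,m')=\langle Qm,m'\rangle$. For $\omega\in V_Q$, Proposition \ref{propformal} gives
\begin{align}
\omega(q^m\gamma(x))\,y(m)=g_Q(m)P_\omega(m),\qquad g_Q(m)=x^{Q(v,m)}q^{Q(m,m)/2}.
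\end{align}
Here $P_\omega$ is a $\C((x))$-linear combination of functions $\chi(m)m^\beta$, with $\chi$ a character of $\Z^n$. The number of these functions and the exponents $\beta$ are bounded in terms of $n$ and $r$.

By (\ref{period}), $\ord P_\omega(m+jv)=\ord P_\omega(m)+j(\ord\lambda-Q(v,v))$. The left side is bounded below for $j\in\Z$. Hence $Q(v,v)=\ord\lambda$ whenever $P_\omega\ne0$. Fix one such $Q_0$ and put $\tilde y(m)=y(m)/g_{Q_0}(m)$.

Now restrict to $m\in\Z^d$ and put $b=q^m$. Consider the group of functions on $\Z^d$ generated by the $g_{Q-Q_0}\chi$ which occur and by the monomials $b^u$. Choose a representative $z_\xi$ of each class $\xi$ modulo the $b^u$. A \emph{type} is a pair $\theta=(\xi,\beta)$, and we put $z_\theta=z_\xi m^\beta$. Types can be added, and $z_\theta z_{\theta'}=b^uz_{\theta+\theta'}$ for some $u$.

Let $\Theta$ consist of the zero type and the types which occur, so $\#\Theta\le C$. For $\theta$ in the $k$-fold sumset $k\Theta$ we have
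\begin{align}\label{ztheta}
z_\theta(m)=x^{\kappa_\theta(m)}q^{Q_\theta(m,m)/2}\chi_\theta(m)m^\beta,\qquad\kappa_\theta=Q_\theta(v,\cdot),
\end{align}
where the entries of $Q_\theta$ are at most $2kR_0$ in absolute value and $Q_\theta(v,v)=0$.

A generator $u$ of $S$ with nonzero fast part has $\langle u,v_\infty\rangle\ne0$ by (b), and so $\langle u,v\rangle\ge w/C$. Writing the coordinate row vectors as $\cR$-linear combinations of elements of the $V_Q$, we obtain
\begin{align}\label{expansion}
\tilde y(m)=\sum_{\theta\in\Theta}z_\theta(m)\sum_{e\ge-c}x^eY_{\theta,e}(q^m),\qquad\deg Y_{\theta,e}\le c+Ce/w,
\end{align}
where the $Y_{\theta,e}(b)$ are vectors of Laurent polynomials.

\emph{Step 2: independence.} Choose very general linear forms $l_1,l_2$. Then $l_1/l_2$ is nonconstant on each variety $A_m(\gamma(x_0))G_fy_0(x_0)$. For an integer $E\geq 1$ and finitely many $p_{j\theta}\in\C[x,b^{\pm1}]$, not all zero, put
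\begin{align}\label{aux}
\Phi(m)=\sum_{j=0}^E\sum_\theta p_{j\theta}(x,q^m)\,z_\theta(m)\,l_1(\tilde y(m))^j\,l_2(\tilde y(m))^{E-j}.
\end{align}
We claim that $\Phi$ is not identically zero on $\Z^d$.

Suppose that it is. Divide the $p_{j\theta}$ by a common power of $x-x_0$ so that they do not all vanish at $x_0$, and put $x=x_0$. The $z_\theta$ are solutions of a triangular system on $T_f$. The direct sum of this system and $M_{\gamma(x_0)T_f}$ has a Galois group which maps onto the perfect group $G_f$, while its other projection is solvable. So this group contains $G_f\times1$.

By (G1), the relation therefore persists when $y_0(x_0)$ is replaced by $gy_0(x_0)$ with $g\in G_f$. Hence $\sum_\theta p_{j\theta}(x_0,q^m)z_\theta(m)=0$ for all $j$ and $m$. But $x_0$ is very general, so distinct classes $\xi$ define non-isomorphic rank one systems on $T_f$. The $z_\theta$ are thus linearly independent over $\C[b^{\pm1}]$, a contradiction.

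\emph{Step 3: the auxiliary function.} Since $\#(k\Theta)\le(k+1)^{\#\Theta}$, there is $J$, bounded in terms of $E$ and $\#\Theta$, with $\#((J+E)\Theta)\le2\#(J\Theta)$. In (\ref{aux}) take $\theta\in J\Theta$, with $\deg_xp_{j\theta}\le Dw$ and $\deg_bp_{j\theta}\le D$. There are at least $(E+1)\#(J\Theta)wD^{d+1}$ unknown coefficients. Multiplying out (\ref{expansion}) gives
\begin{align}\label{auxexp}
\Phi(m)=\sum_{\theta\in(J+E)\Theta}z_\theta(m)\Phi_\theta(x,q^m).
\end{align}
The coefficient of $x^e$ in $\Phi_\theta$ has degree at most $D+c+Ce/w$ in $b$, where this $C$ is independent of $E$ and $J$.

For large $D$, the requirement $\ord_x\Phi_\theta\ge2Dw$ for all $\theta$ consists of at most $C_0\#(J\Theta)wD^{d+1}$ linear conditions, with $C_0$ independent of $E$ and $J$. We fix $E\ge C_0$ and take a nonzero solution. By Step 2, the number $\Omega=\min_\theta\ord_x\Phi_\theta/w$ is finite. It satisfies $\Omega\ge2D$.

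\emph{Step 4: vanishing on a long cylinder.} Put $\|m\|=\min_{j\in\Z}|m+jv|$. Write $\tilde y(m)=h_m\ell_m$, with $h_m\in\C(x)$ and $\ell_m$ a polynomial vector without zeros. The matrix $A_m(\gamma(x))$ is a product of at most $n|m|$ matrices which, like their inverses, have degree at most $Cw$. Hence $\deg\ell_m$, $|\ord h_m|$ and $|\kappa_\theta(m)|$ are at most $Cw|m|+c$. All three are unchanged under $m\mapsto m+v$, by (\ref{period}) and (\ref{ztheta}). So they are at most $Cw\|m\|+c$.

Now $\Phi(m)/h_m^E$ is a Laurent polynomial in $x$. If it is nonzero, its order is at most its largest exponent. Comparing with (\ref{auxexp}), we get
\begin{align}\label{liouville}
\Omega w-C_1w\|m\|-c\le\ord\Phi(m)\le Dw+C_1w\|m\|+c.
\end{align}
Put $\rho=\Omega/(10C_1)$ and
\begin{align}
\cB=\{m'+sv^f/w:\ m'\in\R^d,\ |m'|\le1,\ |s|\le L\}.
\end{align}
Far enough in the sequence we have $L|v^s|\le w$. For $m\in\rho\cB\cap\Z^d$, subtracting a suitable multiple of $v$ then gives $\|m\|\le2\rho+c$. Since $\Omega-D\ge\Omega/2$, (\ref{liouville}) is impossible for large $D$. Thus $\Phi$ vanishes on $\rho\cB\cap\Z^d$.

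\emph{Step 5: a polynomial with many zeros.} Group the types with $\Phi_\theta\ne0$ according to the linear form $\kappa=\kappa_\theta|_{\Z^d}$. Let $e_\kappa$ be the least order of the $\Phi_\theta$ in a group. Two of the affine functions $e_\kappa+\kappa(m)$ agree only on a hyperplane.

A symmetric convex body contains a translate of one third of itself which misses a given hyperplane. Repeating this at most $C$ times, we find a translate $\cB'\subset\rho\cB$ of $(\rho/C)\cB$ on which one function $e_\kappa+\kappa$ is strictly smaller than the others. The bound on $\kappa_\theta$ in Step 4 gives $e_\kappa\le C\rho w$.

If $\theta$ and $\theta'$ are in this group, then $\langle(Q_\theta-Q_{\theta'})e_i,v\rangle=0$ for $i\le d$. By (a) we get $(Q_\theta-Q_{\theta'})e_i=0$, so their Gaussian factors agree on $\Z^d$. Let $p_\theta(b)$ be the coefficient of $x^{e_\kappa}$ in $\Phi_\theta$. The lowest term of (\ref{auxexp}) gives
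\begin{align}
\phi(m):=\sum_\theta\chi_\theta(m)m^\beta p_\theta(q^m)=0\qquad(m\in\cB'\cap\Z^d).
\end{align}
The $p_\theta$ are not all zero and have degree at most $C\rho$. Distinct characters $\chi_\theta$ are distinct modulo the $b^u$.

Let $Z$ be the shift-stable space generated by these $\chi_\theta(m)m^\beta$, so $\dim Z\le C$. The shifts of $\phi$ span a nonzero subsystem of the constant system $Z\otimes\C(b)$. It is already spanned by the shifts by vectors of norm at most $\dim Z$.

This subsystem contains one of rank one, which is isomorphic to a composition factor of $Z\otimes\C(b)$. So it contains an eigenvector whose eigencharacter is some $\chi_\theta$. The coordinates of an eigenvector have an invariant polar set, so they are Laurent polynomials. Comparing monomials shows that the eigenvector is a constant multiple of $\chi_\theta\in Z$.

By Cramer's rule, there is a Laurent polynomial $\Pi\ne0$ of degree at most $C\rho$ such that $\Pi(b)\chi_\theta$ is a $\C[b^{\pm1}]$-linear combination of bounded shifts of $\phi$. For large $D$ it follows that $\Pi(q^m)=0$ at all lattice points of a translate of $(\rho/C)\cB$ centred at a lattice point.

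\emph{Step 6: the contradiction.} We apply Lemma \ref{lemzero} to a translate of $\Pi$ and to $\Sigma=\{q^m:m\in\rho_1\cB\cap\Z^d\}$, with a suitable $\rho_1=\rho/C$. We get a subtorus $H$ of codimension $k\ge1$ with
\begin{align}\label{count}
\#(\Sigma H/H)\cdot\deg H\le C\rho_1^k.
\end{align}
We have $q^m\in H$ only for $m\in\Lambda_H$. The lattice points in a cube of side $\rho_1$ have at least $(\rho_1/2)^k$ images modulo $\Lambda_H$. So $\deg H\le C$, and $H$ belongs to a finite list independent of $L$ and of the member of the sequence.

For each $H$ in the list, fix a nonzero $u\in\Z^d$ orthogonal to $\Lambda_H$. By (b), $\langle u,v_\infty\rangle\ne0$. Hence $\rho_1\cB$ contains at least $L/C$ cubes of side $\rho_1$, placed along $v^f$, on which $u$ has disjoint ranges. Thus $\#(\Sigma H/H)\ge(L/C)(\rho_1/2)^k$. This contradicts (\ref{count}) when $L$ is large.
\end{proof}

\begin{thm}\label{thmbertini}
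There is $R=R(n,r,\delta)$ with the following property. Suppose that $M$ has rank at most $r$, degree at most $\delta$ and adjoint Galois group $G$. Then every curve $\gamma(x)=ax^v$ with $R$-generic $v$ is admissible, and $G_\gamma=G$.

For an arbitrary system, there is $R=R(M)$ such that $G_\gamma^\circ$ maps onto $G^{\ad}$ for all such curves.
\end{thm}
\begin{proof}
The second assertion is the first one for $M_T^{\ad}$. Admissibility holds for $R\geq\delta$, since distinct monomials of $\Delta$ stay distinct on $\gamma$.

We argue by induction on $n$. Suppose that there is a sequence of counterexamples satisfying (a). After passing to a subsequence and making a fixed monomial change of coordinates, it satisfies (b).

Pull $M$ back to $T'=T_f\times\C^*$ by $(f,x)\mapsto f\gamma(x)$, and let $G'$ be the new group. We claim that eventually $G'=G$. If $d=n$, this is (G3). Otherwise put $T_s=\{1\}\times(\C^*)^{n-d}$. A very general coset of $T_s$ has the adjoint group $G^{T_s}$, and it meets the image of $T'$ in a curve of direction $v^s$. By induction this curve has group $G^{T_s}$, so $G'\supset G^{T_s}$. Also $T'$ maps onto $T/T_s$, so $G'$ maps onto $G/G^{T_s}$ by Lemma \ref{lemgeneric}. The claim follows.

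Now apply Lemma \ref{lemgeneric} on $T'$. The group $G_f$ of a very general coset $\gamma(x_0)T_f$ is normal in $G$. The curve $\gamma$ maps onto $T'/T_f$, so $G_\gamma$ maps onto $G/G_f$. As $G_\gamma\ne G$, we get $G_\gamma\not\supset G_f$.

By Lemma \ref{lemline}, $G_\gamma$ fixes a line which $G_f$ does not fix, in a tensor construction $W$ of bounded rank and degree. By (G1), this contradicts Proposition \ref{propkey} for $W$.
\end{proof}

\begin{rem}\label{remtheta}
The theorem fails for the whole Galois group. The rank one system $A_{e_1}=t_1$, $A_{e_2}=t_2$, $A_{e_3}=t_3^{-1}$ has group $\C^*$. On a curve of direction $v$ its coefficient is a constant times $x^{v_1^2+v_2^2-v_3^2}$. So it becomes trivial on a suitable curve for every Pythagorean triple $v$. This is why the functions $z_\theta$ were needed in (\ref{aux}).
\end{rem}

\section{Finiteness of special cosets}\label{secfinite}
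In this section we first treat the curves of one fixed direction, and then combine the result with Theorem \ref{thmbertini}. We begin with a form of the Fuchs relation.

\begin{lemm}\label{lemfuchs}
Let $A(x,b)\in GL_r(\C(x,b))$, with $b\in(\C^*)^{n-1}$. There is a nonzero polynomial $\Psi(b,s)$ such that the following holds for $b$ outside a proper closed subset. If $\ell(x)$ is a polynomial vector of degree $d$ without zeros, and $A(x,b)\ell(x)=\lambda(x)\ell(qx)$ with $\lambda\in\C(x)$, then $\Psi(b,q^d)=0$.
\end{lemm}
\begin{proof}
Let $h$ be a common denominator of $A^{\pm1}$. Then $h\lambda$ and $h/\lambda$ are polynomials in $x$. Write $\lambda\sim\lambda_0x^{s_0}$ at $0$ and $\lambda\sim\lambda_\infty x^{s_\infty}$ at $\infty$. The integers $s_0,s_\infty$ are bounded. Up to sign, $\lambda_0/\lambda_\infty$ is a product of bounded powers of the nonzero roots of $h$. So it is a value of one of finitely many algebraic functions of $b$.

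Fix a cyclic vector $\omega$ over $\C(x,b)$, with relation $\sum_ja_j\sigma^j\omega=0$. Exclude the $b$ for which these data degenerate at $x=0$ or $x=\infty$. For $g=\omega\ell$ we have
\begin{align*}
(\sigma^j\omega)\ell=\lambda(x)\lambda(qx)\cdots\lambda(q^{j-1}x)\,g(q^jx).
\end{align*}
The first $r$ of the $\sigma^j\omega$ form a basis, so $\ord_0g$ and $\deg g-d$ are bounded. The leading terms of the relation at $0$ and at $\infty$ show that $\lambda_0q^{\ord_0g}$ and $\lambda_\infty q^{\deg g}$ are values of finitely many algebraic functions of $b$. The same is then true of $q^d$.
\end{proof}

We use Laurent's theorem \cite{La} in the following form. An irreducible subvariety of a torus is a coset if the points of a finitely generated subgroup are Zariski dense in it.

\begin{lemm}\label{lemres}
Suppose that $G$ is adjoint, and let $H$ be a one-dimensional subtorus. There are finitely many pairs $(\kappa,c)$, with $c\in\C^*$ and $0\ne\kappa\in\Z^n$ orthogonal to $\Lambda_H$, with the following property. If $X=aH$ is admissible and $a^\kappa\notin cq^{\Z}$ for all these pairs, then $G_X=G^H$.
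\end{lemm}
\begin{proof}
Take coordinates $(x,b)$ in which $H$ is the $x$-axis. Let $W$ be as in Lemma \ref{lemline}, and let $W_1$ be the $G$-stable complement of its $G^H$-fixed part. The group $G^H$ fixes no line in $W_1$. Let $A(x,b)$ be the matrix of the shift in $x$ on $W_1$, in some rational basis.

Suppose that $X=\{b=b_0\}$ has $G_X\ne G^H$. By Lemma \ref{lemline} and projection, $W_1$ has a rank one subsystem on $X$. It then has one on each line $b=q^mb_0$, of some degree $d(m)$. By Lemma \ref{lemfuchs}, the points $(q^mb_0,q^{d(m)})$ lie on $\Psi=0$ whenever $q^mb_0$ is outside a proper closed subset.

These points project densely to the $b$-space. So they are dense in some component of $\Psi=0$ which dominates the $b$-space. By Laurent's theorem, this component has an equation $b^\kappa s^k=c$ with $k\ne0$.

If $\kappa=0$, then $d(m)$ is constant on a Zariski dense set of lines. The existence of a rank one subsystem of bounded degree is a constructible condition on $b$. It would therefore hold for very general $b$, where the group is $G^H$, which is impossible. So $\kappa\ne0$ and $b_0^\kappa\in cq^\Z$. There are finitely many components, and the lemma follows.
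\end{proof}

\begin{prop}\label{propproper}
For any system, the admissible cosets which are not regular in $T$ are contained in the $q^{\Z^n}$-translates of finitely many cosets of codimension one.
\end{prop}
\begin{proof}
Passing to $M_T^{\ad}$, we may assume that $G$ is adjoint. We prove the assertion for the cosets $X$ whose direction $H$ lies in a given subtorus $T'$, by induction on $\dim T'$. The case $\dim T'=0$ is trivial.

By Lemma \ref{lemgeneric} (3), there is a one-dimensional subtorus $H_0\subset T'$ with $G^{H_0}=G^{T'}$. Take the pairs $(\kappa,c)$ of Lemma \ref{lemres} for $H_0$, and let $X\subset aT'$. Suppose that $a^\kappa\in cq^\Z$ for a pair with $\kappa$ orthogonal to $\Lambda_{T'}$. Then $X$ lies in a component of one of the hypersurfaces $t^\kappa=cq^j$. There are finitely many such components up to translation by $q^{\Z^n}$.

Otherwise a very general point of $aT'$ satisfies none of the conditions of Lemma \ref{lemres}. Then $G_{aT'}\supset G^{H_0}=G^{T'}$, and so $G_{aT'}=G^{T'}$. By Remark \ref{rembasis}, the systems $M_{aT'}$ have bounded degree. Theorem \ref{thmbertini} therefore gives one bound $R$ for all these $a$.

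If $\Lambda_H$ contains a vector which is $R$-generic in $\Lambda_{T'}$, then $X$ contains a curve with group $G^{T'}\supset G^H$, and $X$ is regular. If not, $H$ lies in one of finitely many proper subtori of $T'$, and the induction applies.
\end{proof}

\begin{thm}\label{thmfinite}
For any system there is a finite set $\cY$ of admissible cosets with the following property. For each admissible coset $X$ there are $m\in\Z^n$ and $Y\in\cY$ such that $q^mX$ is contained in $Y$ and is regular in $Y$.
\end{thm}
\begin{proof}
We use induction on $n$. Put $T$ in $\cY$. Add the finite sets given by the induction hypothesis for the admissible cosets among those of Proposition \ref{propproper}. Finally discard the cosets which are not admissible for $M$.
\end{proof}

\section{Changes of the base}\label{secbase}
In this section we bound the base changes. Let $M$ and $M'$ be systems on $T$ and $T'$ with coefficients over $\overline{\Q}(q)$, where $q$ is an indeterminate. For a transcendental number $p$, let $M[p]$ be the specialization $q=p$. If $p$ and $p'$ have a common nonzero power, we regard $M[p]\oplus M'[p']$ as a system on $T\times T'$ with that power as its base.

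\begin{defn}
An admissible curve $(\gamma,\gamma')$ in $T\times T'$ \emph{links} $M[p]$ and $M'[p']$ if $G^\circ_{(\gamma,\gamma')}$ does not map onto $G_\gamma^{\ad}\times G_{\gamma'}^{\ad}$.
\end{defn}

Put $x=e^z$ and $L_p=2\pi i\Z+\Z\log p$. A system in $x$ with base $p$ gives a vector space over the field $\bigcup_N\C(e^{z/N})$, with a semilinear action of $L_p$ by translations. We allow $L_p$ to be replaced by any subgroup of finite index. By (G3), the Galois group then becomes the identity component.

The Lie algebra of a simple factor of $G_\gamma^{\ad}$ is such an object $\ff$, which we call a \emph{simple factor} of $M_\gamma$. By Goursat's lemma, a linking curve gives isomorphic simple factors of $M_\gamma$ and $M'_{\gamma'}$. Let $S(\ff)$ be the group of $\zeta\in\Q L_p$ such that the translate of $\ff$ by $\zeta$ is isomorphic to $\ff$.

\begin{lemm}\label{lemsym}
There is a positive integer $B$, depending only on $M$, with the following property. For every transcendental $p$, every admissible curve $\gamma$ and every simple factor $\ff$ of $M[p]_\gamma$, there is a positive rational number $k$ with
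\begin{align}
\frac{B}{k}L_p\subset S(\ff)\subset\frac{1}{Bk}L_p.
\end{align}
\end{lemm}
\begin{proof}
We fix $p$ and prove the assertion for all systems with base $p$, by induction on $n$. By Proposition \ref{propproper} and the induction hypothesis, we may assume that $\gamma$ is regular in $T$. Passing to the cover in (G3) changes $L_p$ by a bounded index. We may then assume that $M$ is the adjoint representation of a simple group $F=G$, and that $\ff=M_\gamma$.

Put $K=K_F$. The image of $v$ in $\Z^n/\Lambda_K$ is $k$ times a primitive vector, with $k\ge1$. If $\zeta\in\frac1kL_p$, then $\gamma(e^\zeta x)$ agrees modulo $K$ with some $p^m\gamma(x)$. So $\zeta\in S(\ff)$ by Lemma \ref{lemgeneric} (2).

For the other inclusion, let $\cY$ be given by Theorem \ref{thmfinite} for $M\oplus M$ on $T\times T$. Let $\zeta\in S(\ff)$. The curve $(\gamma(x),\gamma(e^\zeta x))$ has as its group the graph of an automorphism of $F$. A translate of the curve is regular in some $Y\in\cY$. The graph is a maximal subgroup of $F\times F$ and is not normal, so $G_Y$ equals the graph.

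If a projection of $Y$ is a proper coset of $T$, then a translate of $\gamma$ lies in one of finitely many proper cosets, and the induction applies. So we may assume that, for every $\zeta\in S(\ff)$, both projections of $Y$ are surjective.

A very general curve in $Y$ of direction $(u,u')$ then projects to very general curves or points of $T$. Its group lies in the graph, so $u\in\Lambda_K$ if and only if $u'\in\Lambda_K$. Hence the image of $Y$ in $(T/K)^2$ satisfies an equation $t'^{B_1}=\mathrm{const}\cdot\pi(t)$, where $\pi$ is an endomorphism of $T/K$. We can use one positive integer $B_1$ for all these $Y$.

If $\zeta$ and $\zeta'$ lead to the same $Y$, this equation gives $B_1k(\zeta-\zeta')\in L_p$. So the image of $S(\ff)$ modulo $\frac1{B_1k}L_p$ has order at most $\#\cY$. This proves the other inclusion.

The resulting $B$ depends only on the degrees of the covers, the numbers of cosets and their lattices. All $M[p]$ are conjugate under automorphisms of $\C$ over $\overline{\Q}$, which preserve these data. So one $B$ works for all $p$.
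\end{proof}

\begin{thm}\label{thmbase}
There is $B=B(M,M')$ with the following property. If some admissible curve links $M[p]$ and $M'[p']$, then $p^\alpha=p'^\beta$ for integers $\alpha,\beta$ with $0<|\alpha|,|\beta|\le B$.
\end{thm}
\begin{proof}
Isomorphic simple factors have the same group $S(\ff)$. By Lemma \ref{lemsym}, there are an integer $B_0=B_0(M,M')$ and a positive rational number $\rho$ with
\begin{align*}
B_0\rho L_p\subset L_{p'},\qquad B_0\rho^{-1}L_{p'}\subset L_p.
\end{align*}
Both groups meet $2\pi i\Q$ in $2\pi i\Z$. Hence $\alpha=B_0\rho$ and $\alpha'=B_0/\rho$ are integers, with $\alpha\alpha'=B_0^2$. The inclusions give $p^\alpha=p'^\beta$ and $p'^{\alpha'}=p^{\beta'}$ for some integers $\beta,\beta'$. Then $\beta\beta'=B_0^2$, and we can take $B=B_0^2$.
\end{proof}

\section{Summation and transformation formulas}\label{secapp}
In this section we apply the theorems to systems of rank two. The contiguous relations of ${}_2\varphi_1(a,b;c;q,x)$ form such a system on $(\C^*)^4$ \cite{Su}. Those of ${}_8W_7(a;b,c,d,e,f;a^2q^2/(bcdef))$ form one on $(\C^*)^6$ \cite{GM,IR}. Both are defined over $\Q(q)$, and by \cite{FN} the equation $\mathcal{E}_3f=0$ is a restriction of the second, up to a gauge transformation.

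Let $y$ be a nonzero solution of $M_\gamma$, either meromorphic or a germ of a sequence. Suppose that its first component has a closed form, meaning that $y_1(qx)=h(x)y_1(x)$ with $h$ rational. Let $\omega$ be the first coordinate form. If $\sigma\omega=h\omega$, then $\omega$ spans a subsystem. Otherwise the linear forms killing $y$ form a proper nonzero subsystem. In both cases $M_\gamma$ is reducible, so $G_\gamma$ is solvable.

\begin{cor}\label{corsum}
Let $M$ have rank two. There are finitely many pairs $(Y,K)$, where $Y$ is a coset and $K$ is a subtorus of its direction, with the following property. An admissible monomial curve has solvable $G_\gamma^\circ$ if and only if, for one of the pairs, a $q^{\Z^n}$-translate of the curve lies in $Y$ and its direction lies in $K$.
\end{cor}
\begin{proof}
Let $Y$ run over the set $\cY$ of Theorem \ref{thmfinite}. The group $G_Y^{\ad}$ is trivial or is $F=PGL_2$. Let $K$ be the direction of $Y$ in the first case and $K_F$ in the second, and apply Lemma \ref{lemgeneric}.
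\end{proof}

\begin{cor}\label{cortrans}
Let $M$ and $M'$ be systems of rank two over $\overline{\Q}(q)$. Up to automorphisms of $\C$ over $\overline{\Q}$, there are finitely many pairs $(p,p')$ for which $M[p]$ and $M'[p']$ are linked along some admissible curve. For each pair there are finitely many cosets $Y\subset T\times T'$ such that:
\begin{enumerate}
\item On a finite cover of $Y$, and for a power of the common base, $M'[p']$ is gauge equivalent to $M[p]$ tensored with a system of rank one.
\item Every linking curve lies in a translate of one of these $Y$ by powers of the common base.
\end{enumerate}
\end{cor}
\begin{proof}
The first assertion is Theorem \ref{thmbase}. Apply Theorem \ref{thmfinite} to $M[p]\oplus M'[p']$, and keep those $Y$ in which some linking curve is regular. The identity component of the group of that curve maps onto a graph in $PGL_2\times PGL_2$. This graph is maximal and not normal, so $G_Y^\circ$ has the same image. The two representations of $G_Y^\circ$ are thus projectively equivalent, and (1) follows from (G1) and (G3).
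\end{proof}

The formula (\ref{cubic}) is an instance of (1), with $p'=p^3$. By Corollary \ref{cortrans}, transformations of this kind between the equations of ${}_2\varphi_1$ and ${}_8W_7$ cannot continue to arbitrarily high degree, unless their Galois groups have solvable identity component. This holds whichever monomial substitutions are made in the parameters.

\section{Summary and discussion}\label{secsum}
We proved that the semisimple part of the Galois group of a $q$-difference system survives on every monomial curve of generic direction (Theorem \ref{thmbertini}). Together with a Fuchs relation for a fixed direction, this shows that finitely many cosets account for all drops of that part (Theorem \ref{thmfinite}). Applying this to the sum of two copies of a system bounds the possible base changes (Theorem \ref{thmbase}). No assumption on the rank or on regularity at infinity is needed. So the results apply to any single or multiple $q$-hypergeometric series whose contiguous functions span a finite-dimensional space over the rational functions.

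The following problems remain.
\begin{itemize}
\item[(1)] Our proof of Theorem \ref{thmbertini} uses compactness and gives no numerical value of $R$. An explicit value would be a first step towards computing the lists for ${}_8W_7$ and ${}_{10}W_9$, and so towards a complete $q$-analog of Goursat's table.
\item[(2)] We say nothing about further identities inside a family whose Galois group is already solvable, such as telescoping sums. Remark \ref{remtheta} shows that finiteness fails for the abelian quotient of $G^\circ$. We do not know whether Theorem \ref{thmfinite} extends to its commutator subgroup.
\item[(3)] We have not treated cosets contained in a translate of the singular locus. On a binomial component of that locus one can apply the theorems to the degenerate contiguous relations, but these must be found separately.
\item[(4)] The series in (\ref{expansion}) come from the boundary of the torus. Elliptic hypergeometric systems have no such boundary, so their case needs a different argument.
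\end{itemize}

\end{document}
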